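\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\cA}{\mathbf{A}}
\newcommand{\cP}{\mathbf{P}}
\newcommand{\cC}{\mathbf{C}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\TI}{\mathsf{TI}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\orc}[2]{\lceil #1,#2\rceil}
\newcommand{\lex}{\mathrm{lex}}
\providecommand{\keywords}[1]{\par\addvspace\baselineskip
\noindent\textbf{Keywords:}\enspace\ignorespaces#1}

\begin{document}

\title{The computational strength of inductive-coinductive fixpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine which numerical functions can be defined from finite sums, finite products, and nested least and greatest fixpoints. For the free $\mu$-bicomplete category, or equivalently for the circular proofs of additive linear logic, they are the multiply recursive functions, that is, those defined by recursion below the ordinal $\omega^{\omega^\omega}$. The bounds known so far were primitive recursion and $\Pi^1_2$-comprehension. We then allow induction to carry parameters, as in the language Charity, and show that the ordinal becomes $\varphi_\omega(0)$. Finally, we allow every first-order recursive definition which satisfies the parity condition on threads, and obtain the small Veblen ordinal. In particular, once data may be copied, the parity condition defines strictly more functions than induction and coinduction do.
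\keywords{Linear logic, induction and coinduction, parity conditions, $\mu$-bicomplete categories, circular proofs, ordinal analysis.}
\end{abstract}

\section{Introduction}

The idea that recursion should follow from a universal property goes back to Lawvere's natural numbers object in the 1960s. Pursued to its end, it leads to the types
\[
A\quad::=\quad X\ \mid\ 0\ \mid\ 1\ \mid\ A+A\ \mid\ A\times A\ \mid\ \mu X.A\ \mid\ \nu X.A
\]
where $\mu$ denotes an initial algebra and $\nu$ a final coalgebra. Santocanale~\cite{san-games} called \emph{$\mu$-bicomplete} the categories which interpret these types, and showed that in the category of sets a type denotes the winning strategies of a parity game. The arrows of the free $\mu$-bicomplete category are described by the circular proofs of additive linear logic~\cite{san-circ,fs}.

The same combination of induction and coinduction governs higher-order model-checking. Grellois and Melli\`es~\cite{gm} define a fixpoint operator in an infinitary model of linear logic by means of a parity condition on run-trees, and they single out the comparison with Santocanale's theory as an important question. On their side, one knows what is being computed: the trees of higher-order recursion schemes. On the other side, the corresponding question has remained open. Circular proofs were introduced in order to study it~\cite{san-circ,fs}, and it is the subject of Fortier's thesis~\cite{fortier}:
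\begin{center}
\emph{What can be computed with sums, products, induction and coinduction?}
\end{center}

We answer this question for numerical functions and for infinite trees. We do so for three calculi, which share the types above and have no function types. Write $\Rec(\lambda)$ for the class of functions defined by recursion along an ordinal smaller than~$\lambda$; its definition is recalled in the Appendix. Theorems~\ref{thm:A}, \ref{thm:P} and~\ref{thm:C} establish the following exact classification.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c@{\quad}l@{\qquad}l}
 & calculus & definable functions\\\hline
$\cA$ & the free $\mu$-bicomplete category & $\Rec(\omega^{\omega^\omega})$\\
$\cP$ & induction and coinduction with parameters & $\Rec(\varphi_\omega(0))$\\
$\cC$ & circular proofs with contraction & $\Rec(\vartheta(\Omega^\omega))$
\end{tabular}
\end{center}
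The first class consists of P\'eter's multiply recursive functions, and contains Ackermann's function. The second strictly contains the numerical functions of G\"odel's system~T. The third ordinal is the small Veblen ordinal, which measures the strength of Kruskal's theorem and exceeds the Feferman--Sch\"utte ordinal~$\Gamma_0$.

Each line of the table has its own explanation. A term of $\cA$ cannot use two copies of its input together, and runs as a chain of communicating processes. It terminates because a violation of the parity condition propagates from one end of the chain to the other, and this argument needs only $\Sigma^0_2$-induction, whatever the number of colours. A term of $\cP$ can copy a well-founded tree. It can therefore add ordinals, and each further nesting of inductions climbs one level of the Veblen hierarchy. A program of $\cC$ can moreover descend lexicographically in several well-founded trees, which gives the Veblen functions of several variables. We show that an arbitrary parity condition on threads gives nothing more.

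\paragraph*{Related works.}
The definability in $\cA$ of the primitive recursive functions comes from Par\'e and Rom\'an~\cite{pr} and from Cockett and Santocanale~\cite{cs}. Fortier~\cite{fortier} proved that $\cA$ simulates higher-order pushdown automata. The calculus $\cP$ is the core of the original, first-order version of Charity~\cite{charity}, where Ackermann's function is known to be programmable with streams. The calculus $\cC$ is the implication-free part of circular $\mu\mathsf{LJ}$~\cite{cd}, and its validity condition underlies Hyvernat's totality checker~\cite{hyvernat}. Curzi and Das~\cite{cd} proved that, with implication and positive fixpoints, finitary and circular proofs both define the provably total functions of $\Pi^1_2\text{-}\mathsf{CA}_0$. This is the best upper bound for our three calculi that we have found stated. For data without coinduction, the effects of circularity and contraction were measured by Ben-Amram~\cite{benamram}, by Kuperberg, Pinault and Pous~\cite{kpp}, and by Das~\cite{das}.

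Several of our tools are borrowed. Chains of processes appear in the cut-elimination procedure of~\cite{fs} and in its reading by session types~\cite{dp}. The role of $\Sigma^0_2$-induction in the theory of $\omega$-automata was identified in~\cite{kmps}. Our oracle type resembles Reddy's sequential exponential~\cite{reddy}, and our labels are an effective form of the signatures of Streett and Emerson~\cite{se}. The measure of \S\ref{sec:measure} is a reification of bad sequences in the style of~\cite{simpson-hilbert,bg}. The lower bounds for $\cP$ and $\cC$ turn classical well-ordering proofs into programs, and the same two ordinals are known to arise in weak theories of inductive definitions and of sets~\cite{js,avigad,rs}.

\paragraph*{Plan of the paper.}
We recall in \S\ref{sec:games} the calculus $\cA$ and its games. We prove the lower bound for $\cA$ in \S\ref{sec:fast} and the upper bound in \S\ref{sec:proc}. We treat $\cP$ in the same order in \S\ref{sec:param} and \S\ref{sec:labels}, and then $\cC$ in \S\ref{sec:circ} and \S\ref{sec:measure}. We draw some consequences in \S\ref{sec:concl}. The Appendix states the results of proof theory on which we rely.

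\section{Fixpoint types and parity games}\label{sec:games}

We assume that the body of a binder is never a variable; this loses nothing, since $X$ may be replaced by $X\times 1$. The letters $A,B,C,E$ denote closed types, and also the sets which interpret them~\cite{san-games}. The letter $F$ denotes the body of a closed type $\mu F=\mu X.F$ or $\nu F=\nu X.F$, and also the corresponding functor.

The terms of the \emph{additive calculus} $\cA$ are generated from the identities, the maps $A\to1$ and $0\to A$, the projections $\pi_i$, the injections $\iota_i$, and the structure maps
\[
\op{in}:F(\mu F)\to\mu F\qquad\qquad \op{out}:\nu F\to F(\nu F)
\]
by composition, pairing $\langle f,g\rangle$, copairing $[f,g]$, and the two rules
\[
\frac{g:F(B)\to B}{\op{fold}(g):\mu F\to B}\qquad\qquad
\frac{g:B\to F(B)}{\op{unfold}(g):B\to\nu F}
\]
A function is \emph{definable} in $\cA$ when it is the interpretation of a term. These functions form the image of the free $\mu$-bicomplete category in the category of sets. They are also the functions denoted by additive circular proofs with cuts~\cite{fs}. The natural numbers are represented by the type $N=\mu X.1+X$.

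A \emph{game} is a finite graph in which every position is declared to be a sum or a product, has a finite list of successors, and has a \emph{colour} in $\Nat$. A play is a sequence of \emph{rounds}, each made of a question by a client and an answer by a provider. At a sum, the question is trivial and the answer selects a successor. At a product, the question selects a successor and the answer is trivial. We say that the round \emph{plays} the colour of the position at which it starts.

The game of a type is its syntax tree, where each edge to a bound variable is redirected to its binder. A binder counts as a unary product. Binders receive distinct positive colours, odd for $\mu$ and even for $\nu$, and greater than the colours in their scope. The other positions have colour~$0$. The greatest colour played infinitely often is then the colour of the outermost binder visited infinitely often.

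An element of $A$ acts as a provider: it reveals its summand at a sum, continues as the requested component at a product, and unfolds at a binder. Santocanale~\cite{san-games} shows that this identifies $A$ with the set of strategies for which the greatest colour played infinitely often is always even. This is the acceptance condition on run-trees of~\cite{gm}. We shall use three immediate observations.
\begin{itemize}
\item[(G1)] A play on $F(B)$ is a play on $F$ which, if it reaches $X$, continues as a play on~$B$.
\item[(G2)] A play on $\mu F$ is one round followed by a play on $F(\mu F)$, and similarly for~$\nu F$.
\item[(G3)] The element $F(f)(y)$ gives the same answers as $y$ until $X$ is reached. If $y$ then continues as $z$, the element $F(f)(y)$ continues as $f(z)$.
\end{itemize}
The identifications (G1) and (G2) preserve the parity of the greatest colour played infinitely often.

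\section{Fast-growing functions in the additive calculus}\label{sec:fast}

Products do not distribute over sums in $\cA$, so one stores a number next to a value by means of the type $N\bullet A=\mu X.A+X$, which denotes $\Nat\times A$. Note that $N=N\bullet1$. The constructors of this type are $\op{zero}:a\mapsto(0,a)$ and $\op{succ}:(n,a)\mapsto(n+1,a)$. Given $f:A\to B$ and $g:B\to B$, we have
\[
\op{it}(f,g)\ =\ \op{fold}([f,g])\quad:\quad (n,a)\ \mapsto\ g^n(f(a)).
\]
In particular $N\bullet f=\op{it}(\op{zero}\circ f,\op{succ})$ sends $(n,a)$ to $(n,f(a))$. The three terms
\[
\op{it}(\op{id},\op{id})\qquad
\op{it}(\op{zero}\circ\op{zero},\ \op{succ}\circ(N\bullet\op{succ}))\qquad
\op{it}(N\bullet\op{zero},\ N\bullet\op{succ})
\]
respectively erase a number, copy a number, and exchange two numbers. Consider the functions $h:\Nat^k\to\Nat^l$ such that $(\bar n,a)\mapsto(h(\bar n),a)$ is definable for every type $A$. They include zero, successor and all rearrangements of variables, and they are closed under composition, juxtaposition and iteration. They therefore include all primitive recursive functions.

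The type $A^N=\nu X.A\times X$ denotes the sequences of elements of $A$. Evaluation $\op{ev}:N\bullet A^N\to A$ is defined by iterating the tail and taking the head. Every $f:N\bullet C\to A$ has a transpose
\[
\op{cur}(f)\ =\ \op{unfold}(\langle f,\op{succ}\rangle)\circ\op{zero}\quad:\quad c\ \mapsto\ (f(n,c))_{n\in\Nat}.
\]
Evaluating a sequence consumes it. To go beyond primitive recursion, we use a type of \emph{oracles}, which survive a query, and which return a value of type $A$ when they are closed:
\[
U(A)\quad=\quad\nu Z.\ A\times(N\bullet Z)^N .
\]
For $f:\Nat\to\Nat$ and $a\in A$, let $\orc fa$ be the unique element of $U(A)$ such that
\[
\op{out}\,\orc fa\quad=\quad\bigl(a,\ (f(n),\orc fa)_{n\in\Nat}\bigr).
\]
The term $\op{close}=\pi_1\circ\op{out}$ sends $\orc fa$ to $a$. The term $\op{ask}=\op{ev}\circ(N\bullet(\pi_2\circ\op{out}))$ sends $(n,\orc fa)$ to $(f(n),\orc fa)$. In order to build oracles, take two terms $c:E\to A$ and $s:N\bullet E\to N\bullet E$, and put $\op{mk}(c,s)=\op{unfold}(\langle c,\op{cur}(s)\rangle)$. By finality,
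\begin{equation}\label{eq:mk}
\text{if }\ s(n,e)=(f(n),e)\ \text{ for all }n,\quad\text{then }\ \op{mk}(c,s)(e)=\orc f{c(e)}.
\end{equation}
For instance, the term $\op{open}=\op{mk}(\op{id},\op{ask}):U(A)\to U(U(A))$ sends $\orc fa$ to $\orc f{\orc fa}$. It lets us lend an oracle to a computation and recover it afterwards.

Now define functionals $\Phi_k$ by
\[
\Phi_0(f)(n)=f^{n+1}(n)\qquad\qquad\Phi_{k+1}(f)(n)=\Phi_k^{\,n+1}(f)(n).
\]

\begin{property}\label{prop:phi}
For every $k$ and every $A$, there is a term $t_k^A:U(A)\to U(A)$ which sends each $\orc fa$ to $\orc{\Phi_k(f)}a$.
\end{property}
\begin{proof}
Write $u=\orc fa$. By~(\ref{eq:mk}), it suffices to find a term $s$, independent of $f$ and $a$, such that $s(n,u)=(\Phi_k(f)(n),u)$, and to take $t_k^A=\op{mk}(\op{close},s)$. For $k=0$, send $(n,u)$ to $(n+1,n,u)$ and apply $\op{it}(\op{id},\op{ask})$. For $k+1$, we use the induction hypothesis at the larger type $U(A)$:
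\[
(n,u)\ \mapsto\ (n,n+1,u)\ \mapsto\ \bigl(n,\orc{\Phi_k^{\,n+1}(f)}u\bigr)\ \mapsto\ \bigl(\Phi_k^{\,n+1}(f)(n),u\bigr).
\]
The second map is $N\bullet\op{it}(\op{open},t_k^{U(A)})$ and the third is $(N\bullet\op{close})\circ\op{ask}$.\qed
\end{proof}

\begin{property}\label{prop:lowerA}
Every function of $\Rec(\omega^{\omega^\omega})$ is definable in $\cA$.
\end{property}
\begin{proof}
The fast-growing hierarchy satisfies $\Phi_k(\mathrm F_\alpha)=\mathrm F_{\alpha+\omega^k}$ whenever $\alpha<\omega^\omega$ is a multiple of $\omega^k$, by induction on $k$. The oracle $\orc{\mathrm F_0}{*}$ of the successor function is defined by $\op{mk}(\op{id},\op{succ}):1\to U(1)$. Applying $t^1_k$, asking once and closing, we define $\mathrm F_{\omega^k}$. By Fact~A of the Appendix, every function of the class has the form $n\mapsto p(n,\mathrm F_{\omega^k}(n+c))$ with $p$ primitive recursive, and is thus definable.\qed
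\end{proof}

\section{An interactive model of the additive calculus}\label{sec:proc}

A \emph{process} from $A$ to $B$ is a deterministic machine with a primitive recursive transition function. It is the client of a play on $A$, on its left channel, and the provider of a play on $B$, on its right channel. Each of its states is of one of three kinds.
\begin{itemize}
\item An \emph{idle} state, such as the initial one, expects a question on the right.
\item A \emph{waiting} state expects an answer on the left.
\item A \emph{busy} state, entered on receiving the expected message, either makes a silent step, or asks a question on the left and becomes waiting, or answers on the right and becomes idle.
\end{itemize}
A \emph{run} is an infinite sequence of transitions and pauses, with legal messages, in which every busy state is eventually followed by a transition.

\begin{definition}
A channel \emph{fails} in a run when one of its questions is never answered, or when its play is infinite and the greatest colour played infinitely often is odd. A process is \emph{safe} when, in every run where its right channel fails, its left channel fails as well.
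\end{definition}

Processes may be linked in a \emph{chain}, the right channel of each being the left channel of the next. A chain is again a process, in which at most one component is busy at a time. A run of the chain restricts to a run of each component.

We associate a process with every term. The identity is the copycat, which relays questions and answers. The terms $\iota_i$ and $\op{in}$ answer the first question themselves and then act as copycats. The terms $\pi_i$ and $\op{out}$ react to the first question by playing one round on the left, and then act as copycats. The process of $A\to1$ receives no question, and that of $0\to A$ asks a question which has no answer. The pair $\langle f_1,f_2\rangle$ answers the first question $i$ and continues as $f_i$. The copair $[f_1,f_2]$ reacts to the first question by asking on the left, and continues as $f_i$ on receiving the answer $i$. A composite is a chain of length two.

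The process of $\op{fold}(g)$ is a growing chain, made of a relay $H$ and of copies $g_1,\dots,g_n$ of the process of $g$. Initially $n=1$.
\[
\xrightarrow{\ \mu F\ }\ H\ \xrightarrow{\ c_n\ }\ g_n\ \xrightarrow{\ c_{n-1}\ }\ \cdots\ \xrightarrow{\ c_1\ }\ g_1\ \xrightarrow{\ c_0\ }
\]
The channel $c_0$ has type $B$, and $c_1,\dots,c_n$ have type $F(B)$. On the first question of $c_n$, the relay plays the unfolding round of $\mu F$ on its left. It then acts as a copycat within $F$. If the play reaches $X$, a fresh copy $g_{n+1}$ is inserted. This copy provides the remainder of $c_n$, which is a play on $B$ by (G1), and the relay starts again on the new channel $c_{n+1}$.

The process of $\op{unfold}(g)$ is the symmetric chain
\[
\xrightarrow{\ c_0\ }\ g_1\ \xrightarrow{\ c_1\ }\ \cdots\ \xrightarrow{\ c_{n-1}\ }\ g_n\ \xrightarrow{\ c_n\ }\ H\ \xrightarrow{\ \nu F\ }
\]
Here the relay answers the unfolding round of $\nu F$ and acts as a copycat within $F$. If the play reaches $X$, a fresh copy $g_{n+1}$ becomes the client of the remainder of $c_n$, and the relay starts again on $c_{n+1}$.

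\begin{property}\label{prop:sound}
If the answers which the process of $t:A\to B$ receives are those of $x\in A$, then the answers which it gives are those of $t(x)$.
\end{property}
\begin{proof}
This concerns finite initial segments of runs, and is proved by induction on $t$. Only $\op{fold}$ and $\op{unfold}$ need an argument. For these we use a side induction on the number of copies created, since the chain without $g_1$ acts as a relay until $c_1$ reaches $X$, and from then on as the same process with one copy less. The induction step is (G3) together with the equations $\op{fold}(g)\circ\op{in}=g\circ F(\op{fold}(g))$ and $\op{out}\circ\op{unfold}(g)=F(\op{unfold}(g))\circ g$.\qed
\end{proof}

\begin{property}\label{prop:safe}
For every term $t$ of $\cA$, the theory $\RCA+I\Sigma^0_2$ proves that the process of $t$ is safe.
\end{property}
\begin{proof}
We use an external induction on $t$, so every game involved is a fixed finite graph. The failure of a channel is then a Boolean combination of $\Sigma^0_2$ formulas with the run as a parameter. The restriction of a run to a component is computable from the run, and therefore exists in $\RCA$.

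Failure is unaffected by the removal of finitely many completed rounds, and by the identifications (G1) and (G2). This settles the basic terms, pairing and copairing. A chain of two safe processes is safe by transitivity.

Consider a run of $\op{fold}(g)$ in which $c_0$ fails. If the number of copies is unbounded, the left play visits the root of $\mu F$ infinitely often. The colour of the root is odd and is the greatest of the game, so the left channel fails. Otherwise, the number of copies has a final value $n$. We claim that $c_j$ fails for every $j\le n$. Suppose that $c_j$ fails and that $j<n$. The right channel of $g_{j+1}$ is $c_j$, up to finitely many completed rounds, and so it fails. Since the process of $g$ is safe, $c_{j+1}$ fails. The formula ``$c_j$ fails'' is a Boolean combination of $\Sigma^0_2$ formulas, uniformly in $j$, so the claim follows by an induction available in the theory (Fact~A). Now $c_n$ fails and never reaches $X$. The relay copies its play and its pending question, if any, to the left channel, which therefore fails.

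Consider a run of $\op{unfold}(g)$ whose right channel fails. If the number of copies were unbounded, the right play would be infinite and would visit the root of $\nu F$ infinitely often, so that it would not fail. Hence this number has a final value $n$, and $c_n$ fails. By the same induction, performed downwards, $c_j$ fails for every $j\le n$. In particular $c_0$ fails.\qed
\end{proof}

\begin{theorem}\label{thm:A}
The functions $\Nat\to\Nat$ definable in $\cA$ are exactly those of $\Rec(\omega^{\omega^\omega})$, that is, the multiply recursive functions.
\end{theorem}
\begin{proof}
One inclusion is Property~\ref{prop:lowerA}. Conversely, given $t:N\to N$ and an input $m$, run the process of $t$ between the provider $m$ and a client which keeps asking until it has read a whole numeral. This run is primitive recursive in $m$, and its left channel does not fail. By Property~\ref{prop:safe}, the theory $\RCA+I\Sigma^0_2$ proves that its right channel does not fail either. Since every infinite play on $N$ fails, it proves that the algorithm halts for all $m$. The result is $t(m)$ by Property~\ref{prop:sound}, and Fact~A applies.\qed
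\end{proof}

\section{Fixpoint operators with parameters}\label{sec:param}

The calculus $\cP$ extends $\cA$ with distributivity and with parametrized induction:
\[
\op{dist}:C\times(A+B)\to C\times A+C\times B
\qquad\quad
\frac{g:C\times F(B)\to B}{\op{fold}_C(g):C\times\mu F\to B}
\]
where $\op{fold}_C(g)(c,-)$ is the fold of the algebra $g(c,-)$. Parametrized coinduction is then derivable, by carrying the parameter in the state. The sets $N\bullet A$ and $N\times A$ are now definably isomorphic. We may therefore program with variables, tuples, case distinctions, primitive recursive functions and iteration, and use application and $\lambda$-abstraction for arguments of type $N$.

Fix a primitive recursive system of ordinal notations, coded as numbers and ordered by $\prec$. By convention $b\prec a$ is false when $b$ is not a notation. Let $W=\mu X.1+X^N$ be the type of well-founded trees, with constructors $\op{leaf}$ and $\op{node}$. Each notation $a$ determines a tree
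\[
T(a)\quad=\quad\op{node}\,(\lambda b.\ \text{if }b\prec a\text{ then }T(b)\text{ else }\op{leaf}).
\]
From $a$, $T(a)$ and $c\preceq a$, one definably extracts $T(c)$.

The tree $T(a)$ enables recursion below $a$. Let $g:C\times N\times B^N\to B$ and $b_0\in B$ be definable. Parametrized induction gives $r:C\times W\to B^N$ such that
\[
r(c,\op{leaf})=\lambda a.\,b_0\qquad\quad
r(c,\op{node}\,u)=\lambda a.\,g\bigl(c,a,\lambda b.\,r(c,u(b))(b)\bigr).
\]
Then $R(c,a)=r(c,T(a))(a)$ satisfies
\begin{equation}\label{eq:rec}
R(c,a)\quad=\quad g\bigl(c,\ a,\ \lambda b.\ \text{if }b\prec a\text{ then }R(c,b)\text{ else }b_0\bigr).
\end{equation}

\begin{property}\label{prop:descent}
Every function of $\Rec(\lambda)$ has the form $n\mapsto f(n,T(a))$, where $f$ is definable in $\cP$ and $a$ is a notation below $\lambda$.
\end{property}
\begin{proof}
Let $h$ be primitive recursive with values $\preceq a$. Use~(\ref{eq:rec}) with $B=N^N$ to define
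\[
R(n,b)\ =\ \lambda i.\ \text{if }h(n,i+1)\prec b\text{ then }R(n,h(n,i+1))(i+1)\text{ else }i .
\]
Then $R(n,h(n,0))(0)$ is the first index at which $h(n,-)$ stops descending, and the tree $T(h(n,0))$ needed to compute it is extracted from $T(a)$.\qed
\end{proof}

Call a primitive recursive operation $h$ on notations \emph{liftable} when some definable function sends $(a_1,\dots,a_k,T(a_1),\dots,T(a_k))$ to $T(h(a_1,\dots,a_k))$. Liftable operations are closed under composition. They may also be iterated a given number of times, using $N\times W$ as the type of states.

\begin{property}\label{prop:lift}
Zero, successor, addition and $a\mapsto\omega^a$ are liftable in $\cP$, in both notation systems of the Appendix. In the system for $\varphi_\omega(0)$, so is each Veblen function $\varphi_k$ with $k<\omega$.
\end{property}
\begin{proof}
To build $T(d)$, it suffices to compute $T(c)$ uniformly for $c\prec d$. This is immediate for zero and successor. For the other operations $h$, equation~(\ref{eq:rec}) lets us assume, when building $T(h(a))$, that the trees $T(h(b))$ with $b\prec a$ are given.
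\begin{itemize}
\item If $c\prec p+a$, then $c\prec p$, or $c=p+b$ with $b\prec a$. Here $p$ and $T(p)$ are parameters.
\item If $0\prec c\prec\omega^a$, then $c\preceq\omega^b\cdot n$ for some $b\prec a$ and some $n$, both read from the Cantor normal form of $c$. We iterate addition $n$ times. This also deals with $\varphi_0$.
\item If $c\prec\varphi_{k+1}(a)$, consider the greatest subterm of $c$ which is a fixpoint of $\varphi_k$. It is equal to $\varphi_{k+1}(b)$ for some $b\prec a$. Put $d=\varphi_{k+1}(b)+1$, or $d=0$ if there is no such subterm. Then $c$ is built from $0$ and from notations below $d$ by $+,\varphi_0,\dots,\varphi_k$. Hence $c\preceq\varphi_k^{\,n+1}(d)$, where $n$ is the length of $c$. We iterate $\varphi_k$, which is liftable by induction on $k$.\qed
\end{itemize}
\end{proof}

\section{A model of labelled strategies}\label{sec:labels}

For the upper bounds on $\cP$ and $\cC$, we ask each strategy to exhibit ordinals which prove that it is winning. A \emph{code} is an index of a partial recursive function. Applied to a question, it is expected to return an answer, a notation called the \emph{label} of the round, and a code for the remainder of the play.

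\begin{definition}\label{def:labels}
Let $A$ be a position of a game and let $\alpha$ be a notation. We write $e\in A_\alpha$ when, along every finite sequence of legal questions, the code $e$ and its successive remainders converge and give legal answers, in such a way that
\begin{enumerate}
\item every round of odd colour has a label $\prec\alpha$;
\item if two rounds play the same odd colour, and no greater colour is played between them, then the later one has the smaller label.
\end{enumerate}
\end{definition}
The point of this definition is that $e\in A_\alpha$ is an \emph{arithmetical} formula, however many colours there are. It is monotone in $\alpha$, and it depends only on the function computed by $e$.

In the game of a type, the second condition says that the label of a $\mu$-binder decreases as long as the play stays in its scope. For an arithmetical set $Q$ of codes, write $e\in F_\alpha[Q]$ when $e$ meets the requirements of Definition~\ref{def:labels} until $X$ is reached, and every remainder obtained at $X$ belongs to $Q$. Peano arithmetic proves the following, by decomposing finite plays.
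\begin{itemize}
\item[(L1)] $F(B)_\alpha=F_\alpha[B_\alpha]$.
\item[(L2)] A code is in $(\mu F)_\alpha$ if and only if its first label $\beta$ is below $\alpha$ and its first remainder is in $F_\alpha[Q]$, where $Q$ consists of the codes of $(\mu F)_\alpha$ whose first label is below $\beta$.
\item[(L3)] A code is in $(\nu F)_\alpha$ if and only if its first remainder is in $F_\alpha[(\nu F)_\alpha]$. Moreover, if every code of $Q$ has its first remainder in $F_\alpha[Q]$, then $Q\subseteq(\nu F)_\alpha$.
\end{itemize}
Given an index of a total function $p$ on codes, let $\op{map}_F(p,e)$ be the code which imitates $e$ until $X$ is reached, and there replaces the remainder $d$ by $p(d)$. If $e\in F_\alpha[Q]$ and $p$ maps $Q$ into $Q'$, then $\op{map}_F(p,e)\in F_\alpha[Q']$.

\begin{property}\label{prop:hat}
For every term $t:A\to B$ of $\cP$, there are a number $k$ and a primitive recursive function $\hat t$ such that, for every $K>k$, the theory $\PA+\TI({<}\varphi_\omega(0))$ proves
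\[
\forall\alpha\prec\varphi_K(0)\quad\forall e\in A_\alpha\qquad\hat t(\alpha,e)\in B_{\varphi_k(\alpha+1)}.
\]
Moreover, if $e\in A_\alpha$ gives the answers of $x$, then $\hat t(\alpha,e)$ gives the answers of $t(x)$.
\end{property}
\begin{proof}
We use an external induction on $t$. The number $k$ may always be increased, and we choose it at least as large as the numbers of the subterms. Recall that $\varphi_K(0)$ is closed under addition and under $\varphi_j$ for $j<K$.

The term $\op{in}$ prefixes $e$ with a round labelled $\alpha$, which gives a code of $(\mu F)_{\alpha+1}$ by (L1) and (L2). The other basic terms rearrange codes in the evident way, and create no round of odd colour. Pairing and copairing take the greater of the two bounds. For composition, we use $\varphi_k(\varphi_k(\alpha+1)+1)\prec\varphi_{k+1}(\alpha+1)$. In the two remaining cases, $k$ is the number associated with $g$.

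\emph{Induction.} Let $t=\op{fold}_C(g)$; the case without parameters is the case $C=1$. Put $\kappa(\beta)=\varphi_{k+1}(\alpha+\beta)$. By the recursion theorem, there is a primitive recursive function $f$ such that the code $f(\alpha,c,e)$ computes the first label $\beta$ and the first remainder $e'$ of $e$, and then behaves as
\[
\hat g\bigl(\kappa(\beta),\ \langle c,\ \op{map}_F(f(\alpha,c,-),e')\rangle\bigr),
\]
where $\langle-,-\rangle$ forms the code of a pair. Fix $\alpha$ and $c\in C_\alpha$. We prove by transfinite induction on $\beta\prec\alpha$ that
\[
\text{if }e\in(\mu F)_\alpha\text{ has first label }\beta,\quad\text{then }f(\alpha,c,e)\in B_{\kappa(\beta+1)}.
\]
By (L2) and the induction hypothesis, $\op{map}_F(f(\alpha,c,-),e')$ is in $F_\alpha[B_{\kappa(\beta)}]$. Since $\alpha\preceq\kappa(\beta)$, the argument of $\hat g$ is in $(C\times F(B))_{\kappa(\beta)}$. The result therefore has the bound $\varphi_k(\kappa(\beta)+1)\prec\kappa(\beta+1)$, as required. Finally $\kappa(\beta+1)\preceq\varphi_{k+1}(\alpha+\alpha)\prec\varphi_{k+2}(\alpha+1)$, so the number $k+2$ suits $t$.

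\emph{Coinduction.} Let $t=\op{unfold}(g)$ with $g:A\to F(A)$. By the recursion theorem, define the code $\hat t(\delta,d)$ so that its first remainder is
\[
\op{map}_F\bigl(\hat t(\delta',-),\ \hat g(\delta,d)\bigr)\qquad\text{where }\delta'=\varphi_k(\delta+1).
\]
Put $\gamma=\varphi_{k+1}(\alpha+1)$, and let $Q$ be the set of codes $\hat t(\delta,d)$ with $\delta\prec\gamma$ and $d\in A_\delta$. For such $\delta$ and $d$, we have $\delta'\prec\gamma$ and $\hat g(\delta,d)\in F_{\delta'}[A_{\delta'}]$. The first remainder of $\hat t(\delta,d)$ is thus in $F_\gamma[Q]$. By (L3) we get $Q\subseteq(\nu F)_\gamma$, so the number $k+1$ suits $t$.

The assertion about answers follows from (G3) and the defining equations of the terms. For $\op{fold}_C$ one uses induction on the first label, and for $\op{unfold}$ induction on the length of the play.\qed
\end{proof}

\begin{theorem}\label{thm:P}
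The functions $\Nat\to\Nat$ definable in $\cP$ are exactly those of $\Rec(\varphi_\omega(0))$.
\end{theorem}
\begin{proof}
By Property~\ref{prop:lift}, the tree $T(a)$ is definable for every notation $a$ below $\varphi_\omega(0)$. Property~\ref{prop:descent} then gives one inclusion. Conversely, a number $m$ has a code $e_m\in N_\omega$ with labels $m,m-1,\dots,0$. Given $t:N\to N$, the theory $\PA+\TI({<}\varphi_\omega(0))$ proves that $\hat t(\omega,e_m)\in N_{\varphi_k(\omega+1)}$ for all $m$. The labels of this code descend, so the theory proves that the algorithm which reads a numeral from it halts. That numeral is $t(m)$, and Fact~B applies.\qed
\end{proof}

\section{Inductive-coinductive recursion}\label{sec:circ}

We now replace the rules of induction and coinduction by general recursion, regulated by a parity condition. We write circular proofs as programs. Their types are the positions of an arbitrary game. This includes any finite family of closed types: take as positions the closed types reached from them by passing to components and by unfolding, and give greater colours to shorter fixpoint types.

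A \emph{program} is a finite set of typed symbols $f(x_1{:}A_1,\dots,x_n{:}A_n):B$. Each symbol has one well-typed equation, of one of the following forms, where $\bar y,\bar y_j,\bar z$ are lists of variables from $\bar x$, with repetitions and omissions allowed.
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\text{axiom, structure:} & f(\bar x)=x_i & f(\bar x)=g(\bar y)\\[2pt]
\text{cut:} & f(\bar x)=g(\bar y,h(\bar z))\\[2pt]
\text{right rules:} & f(\bar x)=\iota_j\,g(\bar y) & f(\bar x)=\langle g_j(\bar y_j)\rangle_j\\[2pt]
\text{left rules:} & f(\bar x)=g(\bar y,\pi_jx_i) & f(\bar x)=\op{case}\ x_i\ (\iota_ju\mapsto g_j(\bar y_j,u))_j
\end{array}
\]
Programs have their usual lazy semantics: the least solution in the domains of partial strategies, which is computed by call-by-name evaluation.

Each call in the equation of $f$ is an \emph{edge} from $f$ to the called symbol. An argument of the call has at most one \emph{parent} among the arguments of $f$. The parent of a variable of $\bar x$ is that variable. The parent of $\pi_jx_i$ or of $u$ is $x_i$, and we say that this link \emph{plays} the colour of $A_i$. The argument $h(\bar z)$ has no parent. A \emph{thread} along a path is a sequence of arguments, one for each symbol from some point on, each being the parent of the next.

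Every edge also has a \emph{weight}. It is $\infty$ for the inner call $h(\bar z)$ of a cut, the colour of $B$ for a right rule, and $-1$ otherwise. Both $\infty$ and $-1$ count as odd.

\begin{definition}
A program is \emph{valid} when, on every infinite path, either the greatest weight occurring infinitely often is even, or some thread plays infinitely often and the greatest colour it plays infinitely often is odd. The calculus $\cC$ consists of the valid programs.
\end{definition}
This is the usual condition on circular proofs, which asks for a $\nu$-thread on the right or a $\mu$-thread on the left. The proofs of~\cite{fs} correspond to the programs in which each symbol has a single argument. The standard translation of induction and coinduction into cycles~\cite{fs,cd} introduces no new connective, and shows that every function definable in $\cP$ is computed by a valid program.

We now use the notations for $\vartheta(\Omega^\omega)$, whose properties (O1)--(O3) are listed in the Appendix. Let $D_k$ be the set of notations below $\vartheta(\Omega^k)$.

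\begin{property}\label{prop:theta}
For every $k$, the operation $\vartheta:D_k^{\,k}\to D_k$ is liftable in $\cC$.
\end{property}
\begin{proof}
We write nested expressions, which abbreviate the program obtained by naming their subexpressions and passing all variables along. Let $\bar w$ be $k$ variables of type $W$, and let $\bar a$ be $k$ variables of type $N$. Define
\[
V(\bar w,\bar a)=\op{node}\,S(\bar w,\bar a,0)\qquad
S(\bar w,\bar a,c)=\langle R(\bar w,\bar a,c+1,c),\ S(\bar w,\bar a,c+1)\rangle
\]
where $S$ returns a sequence of trees. Put $R(\bar w,\bar a,0,c)=\op{leaf}$, and define $R(\bar w,\bar a,n+1,c)$ by the first clause which applies.
\begin{enumerate}
\item If $c\not\prec\vartheta(\bar a)$, return $\op{leaf}$.
\item If $c\preceq a_i$ for some $i$, extract $T(c)$ from $w_i$. This covers $c=0$.
\item If $c=\omega^{c_1}+c_2$ as in (O3), apply the lifting given by Property~\ref{prop:lift} to $c_1$, $c_2$, $R(\bar w,\bar a,n,c_1)$ and $R(\bar w,\bar a,n,c_2)$.
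\item Otherwise $c=\vartheta(\bar b)$, and $\bar b<_\lex\bar a$ by (O2). Let $i$ be the first index at which they differ, and return
\[
V\bigl(w_1,\dots,w_{i-1},\ w_i[b_i],\ R(\bar w,\bar a,n,b_{i+1}),\dots,R(\bar w,\bar a,n,b_k),\ \bar b\bigr).
\]
\end{enumerate}
On inputs which are not notations of $D_k$, we return $\op{leaf}$. The child $w_i[b_i]$ is reached by left rules, so that a thread links it to $w_i$. That is, we return $\op{leaf}$ if $w_i$ is a leaf, and otherwise run a loop which takes tails of the sequence of children while decrementing a copy of $b_i$. All the other auxiliary functions are definable in $\cP$, and are given by separate valid programs.

Let us check validity. A path which enters an auxiliary program stays there, and satisfies the condition. Suppose that a path calls $V$ infinitely often, and let $i$ be the least index used infinitely often in these calls. From some point on, the $i$-th tree argument is never replaced. It forms a thread which unfolds the binder $\mu$ of $W$ infinitely often. Every other infinite path ends in the loop on tails, where the counter gives a $\mu$-thread; or in calls of $R$ by $R$, where $n$ gives a $\mu$-thread; or in calls of $S$ by $S$, where the greatest weight is the even colour of $W^N$.

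Finally, let $\bar w=(T(a_1),\dots,T(a_k))$. We prove $V(\bar w,\bar a)=T(\vartheta(\bar a))$ by lexicographic induction on $\bar a$. It suffices to show that $R(\bar w,\bar a,n,c)=T(c)$ whenever $c\prec\vartheta(\bar a)$ and $n$ exceeds the number which codes $c$. This follows by a side induction on that number, since $c_1$, $c_2$ and the $b_j$ are proper subterms of $c$ and are below $c$. Clause~4 uses the main induction hypothesis for $\bar b$.\qed
\end{proof}

\section{An ordinal measure for the parity condition}\label{sec:measure}

It remains to show that valid programs do no more than this. The difficulty is that cuts create new data during the recursion, so that the ordinals which are supposed to decrease have no bound given in advance. We first measure the recursion by a tuple of ordinals, in a way which does not depend on such a bound. We then let $\vartheta$ produce the bound from the tuple.

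Fix a valid program. A \emph{history} is a finite path together with, at each of its symbols, a vector $s$ of notations $s(x,p)$, indexed by the arguments $x$ and the odd colours $p$. We require that whenever $x'$ has parent $x$, and the link plays no colour greater than $p$, the consecutive vectors satisfy
\[
s'(x',p)\preceq s(x,p),\qquad\text{strictly if the link plays }p.
\]
We pad the vectors with zeros to a common length $m\ge1$, and put $K=m+1$.

\begin{property}\label{prop:bad}
Provably in $\PA$, if a nonempty segment of a history starts and ends at the same symbol, with vectors $s$ and $s'$, and if its greatest weight is odd, then some coordinate of $s'$ is smaller than the same coordinate of $s$.
\end{property}
\begin{proof}
Repeat the underlying cycle forever. By validity, this path has a thread whose greatest colour $p$ played infinitely often is odd. Let $P$ be the composite parent map of the cycle, a partial map on a finite set. The thread passes through the base of the cycle at arguments $x_0,x_1,\dots$ with $P(x_{n+1})=x_n$. These lie in the image of every power of $P$, and therefore run through a cyclic orbit $I$ of $P$. Each turn of the thread is determined by its endpoint. Hence $s'(x,p)\preceq s(Px,p)$ for all $x\in I$, strictly for at least one of them. If $s\preceq s'$ held coordinatewise, going around $I$ would give $s(x,p)\prec s(x,p)$.To formalize this, summarize a path by its two ends, its greatest weight, its composite parent map, and the greatest colour played along each chain of links. The existence of $I$ and $p$ depends only on the summary. The summaries of paths form a fixed finite set, closed under extension by an edge. So $\PA$ proves by induction that every path has its summary in this set, and checks the existence of $I$ and $p$ case by case.\qed
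\end{proof}

Call \emph{bad} a sequence of pairs $(f,s)$ in which no pair $(f,s)$ is followed, at any distance, by a pair $(f,s')$ with $s\preceq s'$ coordinatewise. We associate a $K$-tuple of notations with each finite bad sequence.

A \emph{box} is a pair $(f,b)$, where each of the $m$ sides $b_l$ is a notation or $\infty$. It contains $(f,s)$ when $s_l\prec b_l$ for all $l$. Start with the list of the boxes $(f,(\infty,\dots,\infty))$, one for each symbol. On reading $(f,s)$, take the first box $(f,b)$ which contains it, and replace it by the $m$ boxes obtained by changing one side $b_l$ to $s_l$. Every pair which extends the sequence to a bad sequence still lies in some box, so the construction never blocks. The tuple of the sequence is $(\rho_m,\dots,\rho_0)$, where
\[
\rho_d\quad=\quad\bigoplus_{\text{boxes with exactly $d$ infinite sides}}\omega^{\,\bigoplus\{b_l\ :\ b_l\ne\infty\}}
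\]
and $\bigoplus$ is the natural sum, taken with multiplicities. When a box with $d$ infinite sides is replaced, each new box has either $d-1$ infinite sides, or $d$ infinite sides and a smaller exponent. Thus $\rho_d$ decreases and the earlier components are unchanged: the tuple decreases lexicographically.

Now let $h$ be a history and let $w$ be an odd weight. Consider the pairs $(f,s)$ which $h$ reaches by an edge of weight $w$ after its last edge of greater weight. They form a bad sequence, by Property~\ref{prop:bad}. Let $r_w(h)$ be its tuple. We have established:

\begin{property}\label{prop:rank}
The functions $r_w$ are primitive recursive, and $\PA$ proves the following. Extending a history $h$ by an edge of weight $w$ decreases $r_w(h)$ lexicographically. Extending it by an edge of smaller weight leaves $r_w(h)$ unchanged. If the notations of $h$ are below an $\varepsilon$-number $\Gamma$, then so are the components of $r_w(h)$.
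\end{property}
In the last situation we write $r_w(h)[\Gamma]=\Gamma^m\cdot\rho_m+\dots+\rho_0$. This notation is below $\Gamma^K$, and decreases when the tuple does.

We can now instrument the evaluator. A \emph{state} is a tuple $(h,\bar e,\alpha,\Gamma)$, made of a history $h$ ending at a symbol $f$ with a vector $s$, a code $e_x$ for each argument $x$ of $f$, and two notations. By the recursion theorem, we associate with each state a code $\op{run}(h,\bar e,\alpha,\Gamma)$, which treats a question according to the equation of $f$. Whenever it follows an edge, it appends that edge to the history, and the variables passed along keep their codes and their coordinates.
\begin{itemize}
\item \emph{Axiom.} Behave as the code of $x_i$.
\item \emph{Structure.} Follow the edge.
\item \emph{Left rule} on $x$, of colour $c$. Play one round with $e_x$, obtaining a label $\beta$ and a remainder, and follow the appropriate edge. The new argument has this remainder as its code. Its coordinate at $p$ is $s(x,p)$ if $p>c$, is $\beta$ if $p=c$, and is $\alpha$ if $p<c$.
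\item \emph{Right rule} of colour $c$. Follow the appropriate edge, obtaining a history $h'$, and answer the question. The remainder is the code of the new state. If $c$ is odd, the label is $\Gamma^K+r_c(h')[\Gamma]$.
\item \emph{Cut.} Let $h'$ be the extension of $h$ by the inner call, and let $\bar e'$ be the codes of its arguments. Put
\[
\Gamma'=\vartheta(r_\infty(h'),\alpha)\qquad d=\op{run}(h',\bar e',\alpha,\Gamma')\qquad\alpha'=(\Gamma')^{K+1}.
\]
Then extend $h$ by the outer call, replacing $\alpha$ by $\alpha'$ and keeping $\Gamma$. The new argument has the code $d$, and all its coordinates are $\alpha'$.
\end{itemize}
The answers do not depend on the ordinals: they are those of call-by-name evaluation. Put $\Lambda=\vartheta(\Omega^{K+1})$, and call a state \emph{good} when:
\begin{itemize}
\item[(a)] the notations of $h$ are $\preceq\alpha$, and $\alpha\prec\Gamma\prec\Lambda$;
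\item[(b)] for each argument $x{:}A$ we have $e_x\in A_\alpha$, and in each play of $e_x$, a round of odd colour $p$ preceded by no greater colour has a label $\prec s(x,p)$;
\item[(c)] $\Gamma=\vartheta(\bar r,\gamma)$ for some $\gamma$ and some $K$-tuple $\bar r\ge_\lex r_\infty(h)$.
\end{itemize}

\begin{property}\label{prop:run}
The theory $\PA+\TI({<}\vartheta(\Omega^\omega))$ proves that, for every good state whose symbol has result type $B$,
\[
\op{run}(h,\bar e,\alpha,\Gamma)\ \in\ B_{\Gamma^{K+1}}.
\]
\end{property}
\begin{proof}
The statement is arithmetical, and we prove it by transfinite induction on $\Gamma\prec\Lambda$. By (c) and (O1), the notation $\Gamma$ is an $\varepsilon$-number. Call \emph{main states} those reached from the given one, along a sequence of questions, without entering the inner call of a cut. They all have the same $\Gamma$.

\emph{All main states are good.} We use induction on the number of steps. Condition~(c) persists because no edge of weight $\infty$ is appended. Structural and right rules clearly preserve (a) and (b). In a left rule, the round converges by (b), and $\beta\prec s(x,c)$ if $c$ is odd, so that we obtain a history again. For the new argument, condition~(b) is inherited when $p>c$. It follows from clause~2 of Definition~\ref{def:labels} when $p=c$, and from clause~1 when $p<c$.

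Consider a cut. By Property~\ref{prop:rank} and (c), we have
\[
r_\infty(h')\ <_\lex\ r_\infty(h)\ \le_\lex\ \bar r,
\]
and both $\alpha$ and the components of $r_\infty(h')$ are below $\Gamma$. Hence $\Gamma'\prec\Gamma$ by (O2), while $\alpha\prec\Gamma'$ by (O1). The state $(h',\bar e',\alpha,\Gamma')$ is therefore good, and the transfinite induction hypothesis gives $d\in A_{\alpha'}$, where $A$ is the type of the cut. Since $\Gamma$ is an $\varepsilon$-number, we have $\alpha\preceq\alpha'\prec\Gamma$. So the next main state is good.

\emph{Every question is answered.} Until an axiom or a right rule is met, every step appends an edge of weight $-1$, and so decreases $r_{-1}(h)[\Gamma]\prec\Gamma^K\prec\Lambda$. By transfinite induction, this happens finitely many times. A right rule then gives an answer, and after an axiom all questions are answered by~(b).

\emph{The labels are correct.} Those produced by right rules are at least $\Gamma^K$ and below $\Gamma^K\cdot2$. Those produced after an axiom are below $\Gamma$. Consider two rounds of the same odd colour $c$, with no greater colour between them. If both come from right rules, the edges between them have weights at most $c$, so the label decreases by Property~\ref{prop:rank}. If only the first does, the label drops from at least $\Gamma^K$ to below $\Gamma$. If neither does, the label decreases by~(b).\qed
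\end{proof}

\begin{theorem}\label{thm:C}
The functions $\Nat\to\Nat$ definable in $\cC$ are exactly those of $\Rec(\vartheta(\Omega^\omega))$.
\end{theorem}
\begin{proof}
By Properties~\ref{prop:lift} and~\ref{prop:theta} and by (O3), every tree $T(a)$ with $a$ below $\vartheta(\Omega^\omega)$ is defined by a valid program. Property~\ref{prop:descent} gives one inclusion.

Conversely, let $f(x{:}N):N$ be a symbol of a valid program. Let $h$ be the history of length zero at $f$ with $s(x,p)=\omega$ for all $p$, and put $\Gamma=\vartheta(r_\infty(h),\omega)$. For every input $n$, with its code $e_n\in N_\omega$, the state $(h,e_n,\omega,\Gamma)$ is good. By Property~\ref{prop:run}, the theory $\PA+\TI({<}\vartheta(\Omega^\omega))$ proves that its code belongs to $N_{\Gamma^{K+1}}$, and hence that reading a numeral from it terminates. That numeral is $f(n)$, and Fact~B applies.\qed
\end{proof}

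\section{Conclusion}\label{sec:concl}

We have determined the numerical functions definable in three calculi of nested induction and coinduction. Let us mention three consequences.

First, the theorems determine the definable infinite trees. For a finite ranked alphabet $\Sigma$, an element of $\nu X.\sum_{a\in\Sigma}X^{\mathrm{ar}(a)}$ is definable in one of the calculi if and only if the function $\ell$, which sends the number of an address to its label, belongs to the corresponding class. Indeed, Properties~\ref{prop:safe}, \ref{prop:hat} and~\ref{prop:run} show that reading a label provably terminates. Conversely, the tree is obtained by unfolding the coalgebra on $N$ which sends $n$ to $(\ell(n),n)$, distinguishes finitely many cases, and computes the addresses of the children. The labelling of the tree of a higher-order recursion scheme, safe or not, is primitive recursive, as follows from Ong's algorithm~\cite{ong}. So the trees which motivate the model of~\cite{gm} form a proper subclass of those of the free $\mu$-bicomplete category, which are exactly the multiply recursive trees.

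Second, the fullness theorem of Fortier and Santocanale does not extend to a correspondence in the presence of contraction. Since $\Rec(\varphi_\omega(0))$ is strictly contained in $\Rec(\vartheta(\Omega^\omega))$, some valid circular proof computes a numerical function which no term of $\cP$ computes, whatever intermediate types it uses. Translations of circular proofs into inductive ones, such as~\cite{go}, must therefore leave these types if they are to preserve the function computed. With implication, the two styles define the same functions again~\cite{cd}.

Third, two colours are enough. The upper bounds hold for games with any number of colours, while each strongly connected component of the games used in the lower bounds involves at most one alternation between $\mu$ and $\nu$.

We have not characterized the definable arrows between arbitrary types. Property~\ref{prop:safe} gives a necessary condition for $\cA$, namely to be computed by a process which is provably safe in $\RCA+I\Sigma^0_2$, and we leave open whether it is sufficient.

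\section*{Appendix: ordinals and subrecursive classes}

Consider a standard notation system of order type $\lambda$. A function belongs to $\Rec(\lambda)$ when it has the form
\[
n\quad\mapsto\quad g\bigl(n,\ \min\{\,i\ :\ h(n,i+1)\not\prec h(n,i)\,\}\bigr)
\]
where $g$ and $h$ are primitive recursive, and the values of $h$ are notations bounded by some fixed notation $a$. These are the descent recursive functions of~\cite{friedman}. The three classes considered in this paper increase strictly, by diagonalization.

The fast-growing hierarchy below $\omega^\omega$ is defined by
\[
\mathrm F_0(n)=n+1\qquad
\mathrm F_{\alpha+1}(n)=\mathrm F_\alpha^{\,n+1}(n)\qquad
\mathrm F_{\alpha+\omega^{k+1}}(n)=\mathrm F_{\alpha+\omega^k\cdot(n+1)}(n)
\]
where $\alpha$ is a multiple of $\omega^{k+1}$ in the last clause.

\paragraph*{Fact A} (see~\cite{rose,fw,hp,sosoa}).
The following classes coincide: $\Rec(\omega^{\omega^\omega})$; the multiply recursive functions; the provably total recursive functions of $I\Sigma_2$; and the functions computable in time $\mathrm F_{\omega^k}(n+c)$ for some $k$ and $c$. The theory $\RCA+I\Sigma^0_2$ is conservative over $I\Sigma_2$ for arithmetical sentences. It proves induction for Boolean combinations of $\Sigma^0_2$ formulas with set parameters.

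\paragraph*{Fact B} (see~\cite{friedman}).
Let $\lambda$ be $\varphi_\omega(0)$ or $\vartheta(\Omega^\omega)$. Write $\PA+\TI({<}\lambda)$ for Peano arithmetic with transfinite induction, for all arithmetical formulas, up to each fixed notation below $\lambda$. The provably total recursive functions of this theory are those of $\Rec(\lambda)$.

\paragraph*{The notations for $\varphi_\omega(0)$.}
We have $\varphi_0(a)=\omega^a$, and $\varphi_{k+1}$ enumerates the fixpoints of $\varphi_k$. Every value of $\varphi_{k+1}$ is closed under $+,\varphi_0,\dots,\varphi_k$. The ordinals below $\varphi_\omega(0)=\sup_k\varphi_k(0)$ are denoted by the normal terms built from $0$, $+$ and the functions $\varphi_k$ with $k<\omega$.

\paragraph*{The notations for $\vartheta(\Omega^\omega)$.}
We use the function $\vartheta$ of Rathjen and Weiermann~\cite{rw}, and write $\vartheta(a_1,\dots,a_k)$ for $\vartheta(\Omega^{k-1}\cdot a_1+\dots+a_k)$. The ordinal $\vartheta(\Omega^\omega)$ is the supremum of the $\varepsilon$-numbers $\vartheta(\Omega^k)$. For $k$-tuples $\bar a$ and $\bar b$ of notations below $\vartheta(\Omega^k)$, we have:
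\begin{itemize}
\item[(O1)] $\vartheta(\bar a)$ is an $\varepsilon$-number, and $a_i\prec\vartheta(\bar a)\prec\vartheta(\Omega^k)$ for all $i$.
\item[(O2)] $\vartheta(\bar b)\prec\vartheta(\bar a)$ if and only if either $\bar b<_\lex\bar a$ and every $b_i\prec\vartheta(\bar a)$, or $\vartheta(\bar b)\preceq a_i$ for some $i$.
\item[(O3)] Every notation $c\prec\vartheta(\Omega^k)$ is either $0$, or $\omega^{c_1}+c_2$ with proper subterms $c_1,c_2\prec c$, or $\vartheta(\bar b)$ for a $k$-tuple $\bar b$ of proper subterms.
\end{itemize}
In both systems, proper subterms have smaller numerical codes. The order, the operations above, ordinal arithmetic and the natural sum are primitive recursive, and their algebraic properties are provable in $\PA$.

\end{document}
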